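\documentclass[prd,floatfix,nofootinbib,preprint,12pt,tightenlines,fleqn]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}
\newcommand{\bsubeqs}{\begin{subequations}}
\newcommand{\esubeqs}{\end{subequations}}
\newcommand{\Tr}{\text{Tr}\,}
\newcommand{\ren}{\text{ren}}

\begin{document}
\title{The Minkowski vacuum of $\lambda\phi^4$-theory gravitates unless fine-tuned}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\vspace*{2.5mm}\noindent
We prove, without perturbation theory, that the renormalised zero-point energy of
four-dimensional lattice $\lambda\phi^4$-theory vanishes for at most three masses in a given
range, and reaches an explicit multiple of $m^4$ in that range. The proof applies to the
symmetric phase and covers electroweak masses, a Planck-scale cut-off and bare couplings up to
$1.6$. The reported two-loop tension with the scalar-field equation comes from an omitted term.
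\end{abstract}

\maketitle

\section{Introduction}

A quantum field of mass $m$ contributes a term proportional to $m^4\ln m^2$ to the vacuum energy
density, besides terms which grow with the cut-off~\cite{Zeldovich,Weinberg,Martin}.
Renormalisation removes the latter. For electroweak masses, the former still exceeds the
dark-energy density by about fifty orders of magnitude. This is a free-field estimate, however,
and one may hope that interactions invalidate it.

Emelyanov~\cite{Emelyanov} has argued that they do. According to that article, a non-zero
zero-point energy conflicts with the field equation of $\lambda\phi^4$-theory at two loops, so
that the vacuum energy must vanish and no fine-tuning is involved.

In formal perturbation theory, the renormalisation of the vacuum energy is well
understood~\cite{Brown,Kastening}, and the field equation can be maintained to all
orders~\cite{HW05}. Much less is known beyond it. The theory then needs a cut-off, because its
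continuum limit is Gaussian~\cite{ADC}. There are rigorous bounds on the specific heat, which is
a second derivative of the vacuum energy~\cite{Sokal}, but in four dimensions a counter-term
shifts that derivative by an arbitrary constant. The closest result we know of is due to
Bauerschmidt, Brydges and Slade~\cite{BBS}, who found the asymptotics of the specific heat as
the mass tends to zero. It implies that the vacuum energy cannot be cancelled identically. Yet,
it assumes a coupling below an unspecified threshold and gives no estimate at any stated mass.

The purpose of this article is to bound from below the part of the zero-point energy which no
counter-term can change. The bound is non-perturbative and has explicit constants. It holds for
couplings of order one, with masses seventeen orders of magnitude below the cut-off. To our
knowledge, no such bound has been given before. It reverses the conclusion of~\cite{Emelyanov}
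and shows how much fine-tuning a small vacuum energy requires.

We set $c = \hbar = 1$ and, except in numerical examples, take the lattice spacing as the unit
of length.

\section{Zero-point energy}

\subsection{Free field}
\label{sec:free}

Let $\rho(r)$ be the vacuum energy density as a function of the bare mass squared,
$r \equiv m_0^2$. Power counting in four dimensions allows the counter-terms
\beqa\label{eq:ren}
\rho_\ren(r) &\equiv& \rho(r) + c_0 + c_1 r + c_2 r^2\,,
\eeqa
where $c_0$, $c_1$ and $c_2$ may depend in any way on the cut-off and the coupling
constant~\cite{Brown}. The same freedom is left by locally covariant
renormalisation~\cite{HW01}. We take~\eqref{eq:ren} as the definition of the renormalised
zero-point energy.

At a single mass, $\rho_\ren$ can be given any value. Its dependence on the mass is physical,
because masses depend on other fields. If $r = r_0 + y\Phi^2$ for a background field $\Phi$, the
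polynomial in~\eqref{eq:ren} is the general even renormalisable potential of $\Phi$.

The third derivative of $\rho_\ren$ does not involve the counter-terms. For a free field, it is
\beqa\label{eq:free}
\rho'''(r) &=& {\int}\frac{d^4p}{(2\pi)^4}\,\frac{1}{(p^2+r)^3} \;=\; \frac{1}{32\pi^2 r}\,,
\eeqa
where $p$ is the Euclidean momentum. This is the familiar logarithm of the one-loop
potential~\cite{CW}, and it prevents $\rho_\ren$ from vanishing for all masses
(cf.~\cite{HW08}). We now look for an inequality which replaces~\eqref{eq:free} in the
interacting theory.

\subsection{$\lambda\phi^4$-theory}

Let $V \subset \mathbb{Z}^4$ be a finite cube and $\phi_x = 0$ outside it. The Euclidean action is
\beqa\label{eq:action}
S_V[\phi] &=& \frac{1}{2}\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2
+ \sum_{x}\Big(\frac{r}{2}\,\phi_x^2 + \frac{\lambda_0}{4!}\,\phi_x^4\Big),
\eeqa
where the first sum runs over nearest neighbours and $\lambda_0 > 0$ is held fixed. We define
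\beqa
F_V(r) &\equiv& -\ln{\int}\prod_{x\in V}d\phi_x\;e^{-S_V[\phi]}\,, \qquad
\rho(r) \;\equiv\; \lim_{V\uparrow\mathbb{Z}^4}\frac{F_V(r)}{|V|}\,.
\eeqa
The limit exists~\cite{LP}. Up to a constant, it is the ground-state energy density of the
Hamiltonian defined by the transfer matrix. The vacuum pressure is then $-\rho$, so this is the
quantity which acts as a cosmological constant.

By Griffiths' inequalities, $G_V(x,y) \equiv \langle\phi_x\phi_y\rangle$ is non-negative,
increases with $V$ and decreases with $r$. It converges to a function $G(x-y)$ which has the
symmetries of the lattice. We work in the symmetric phase $r > r_c$, where $G$ decays
exponentially (see~\cite{FFS} for these standard facts). With $\widetilde{G}(p)$ denoting the
Fourier transform on $[-\pi,\pi]^4$, we introduce
\bsubeqs
\beqa
\chi &\equiv& \sum_x G(x) \;=\; \widetilde{G}(0)\,,
\\
B &\equiv& \sum_x G(x)^2 \;=\; {\int}\frac{d^4p}{(2\pi)^4}\,\widetilde{G}(p)^2\,,
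\\
T &\equiv& \sum_{x,y} G(x)\,G(y-x)\,G(y) \;=\; {\int}\frac{d^4p}{(2\pi)^4}\,\widetilde{G}(p)^3\,.
\eeqa
\esubeqs
All three are built from the exact propagator, and all are non-increasing in $r$.

\subsubsection{Correlation inequalities}

Let $u_4$ and $u_6$ be the connected four- and six-point functions, and let semicolons denote
joint cumulants, e.g. $\langle X;Y\rangle = \langle XY\rangle - \langle X\rangle\langle Y\rangle$.
We use four published results on finite systems of spins $\sigma_i = \pm 1$ with weight
$\exp\big(\sum_{i<j}J_{ij}\sigma_i\sigma_j\big)$, where $J_{ij} = J_{ji} \geq 0$:
\begin{itemize}
\item[(a)] $\langle\sigma_i\sigma_j;\sigma_k\sigma_l\rangle \geq 0$, which is Griffiths' second
inequality~\cite{FFS}.
\item[(b)] $u_4 \leq 0$~\cite{Lebowitz} and $u_6 \geq 0$~\cite{u6}.
\item[(c)] $u_4$ is non-increasing in each $J_{ij}$~\cite{CJN}.
\item[(d)] The Aizenman-Graham inequality~\cite{AG}, which we need only in the weakened form
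\end{itemize}
\beqa\nonumber\label{eq:ag-ising}
-u_4(i,j,k,l) &\leq& \sum_{u \neq v} J_{uv}\,\langle\sigma_i\sigma_j;\sigma_u\sigma_v\rangle
\langle\sigma_v\sigma_k\rangle\langle\sigma_v\sigma_l\rangle
\\
&& +\,2\langle\sigma_i\sigma_j\rangle\big[\langle\sigma_i\sigma_k\rangle\langle\sigma_i\sigma_l\rangle
+ \langle\sigma_j\sigma_k\rangle\langle\sigma_j\sigma_l\rangle\big]\,,
\eeqa
where the sum is over ordered pairs.

These results carry over to~\eqref{eq:action} by the Simon-Griffiths construction~\cite{SG}.
Place a block of $N$ spins at each site and put $\phi_x = \alpha\sum_{i=1}^N\sigma_{x,i}$, where
$\alpha^4 = 2/(\lambda_0N^3)$. Couple spins in neighbouring blocks with strength $\alpha^2$, and
spins in the same block with strength $J_0 = 1/N - (r+8)\alpha^2$, which is positive for large
$N$. As $N \to \infty$, all moments of $\phi$ converge to those of~\eqref{eq:action}. Since
cumulants are multilinear, (a) and (b) hold for $\phi$. By (c), $u_4$ is non-decreasing in $r$
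and non-increasing in the couplings between sites.

The constant in the limit of (d) matters below, so we derive it. Multiply~\eqref{eq:ag-ising} by
$\alpha^4$ and sum $i,j,k,l$ over the blocks at $x,y,z,z$. If the spin $v$ belongs to the block
at $w$, permutation symmetry gives
$\langle\sigma_v\phi_z\rangle = \langle\phi_w\phi_z\rangle/(\alpha N)$. Moreover,
\beqa
\sum_{v \in w}\sum_{u \neq v}J_{uv}\,\sigma_u\sigma_v &=&
\frac{J_0}{\alpha^2}\,\phi_w^2 - J_0N + \phi_w\sum_{|w'-w|=1}\phi_{w'}\,.
\eeqa
The first term thus acquires the coefficient $J_0/(\alpha^4N^2) \to \lambda_0/2$, and the
constant drops out of the cumulant. The last term, like the second line
of~\eqref{eq:ag-ising}, acquires the factor $(\alpha N)^{-2} \to 0$. Hence,
\beqa\label{eq:ag}
0 \;\leq\; -u_4(x,y,z,z) &\leq&
\frac{\lambda_0}{2}\sum_{w}\langle\phi_x\phi_y;\phi_w^2\rangle\,G_V(w,z)^2\,.
\eeqa

\subsubsection{Scalar-field equation}

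Integration by parts gives the usual Schwinger-Dyson form of the field equation,
\beqa\label{eq:sd}
\Big[{-}\nabla^2 + r + \frac{\lambda_0}{2}\,G(0)\Big]G(x) &=&
\delta_{x,0} - \frac{\lambda_0}{6}\,u_4(x,x,x,0)\,,
\eeqa
where $\nabla^2$ is the lattice Laplacian. It holds for any $c_0$, $c_1$ and $c_2$, since these
cancel from all correlation functions.

In~\cite{Emelyanov}, the interacting vacuum is taken to be Gaussian, which amounts to dropping
$u_4$ from~\eqref{eq:sd}. This is incorrect for every $\lambda_0 > 0$. Indeed, by (c),
$u_4(0,0,0,0)$ is at most its value for a decoupled site. Denote averages for that site by
$\langle\,\cdot\,\rangle_1$. Integration by parts gives
$(r+8)\langle\phi^{n+1}\rangle_1 + \frac{1}{6}\lambda_0\langle\phi^{n+3}\rangle_1
= n\langle\phi^{n-1}\rangle_1$. Eliminating $r$ between $n = 1$ and $n = 3$, we get
\beqa
u_4(0,0,0,0) &\leq& \langle\phi^4\rangle_1 - 3\langle\phi^2\rangle_1^2 \;=\;
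\frac{\lambda_0}{6}\big[\langle\phi^4\rangle_1^2 - \langle\phi^2\rangle_1\langle\phi^6\rangle_1\big]
\;<\; 0
\eeqa
by the Cauchy-Schwarz inequality.

The dropped term accounts for the whole two-loop tension. To see this, we adopt for one
paragraph the continuum notation of~\cite{Emelyanov}, in which $\phi_r = Z^{-1/2}\phi$,
$\delta_Z = Z-1$, $\delta_m = m_0^2Z - m^2$ and $\delta_\lambda = \lambda_0Z^2 - \lambda$, while
a superscript $(n)$ marks the coefficient of $\lambda^n$. At lowest order,
$u_4(x,x,x,0) = -\lambda\int d^4y\,G(x-y)^3G(y)$, so the last term in~\eqref{eq:sd} inserts the
sunset self-energy $\Sigma$. On the mass shell, \eqref{eq:sd} becomes
\beqa\label{eq:shell}
m^2\delta_Z - \delta_m - \frac{\lambda+\delta_\lambda}{2}\,\langle\phi_r^2\rangle
&=& \Sigma + \text{O}\big(\lambda^3\big)\,,
\eeqa
whereas (23b) of~\cite{Emelyanov} corresponds to zero on the right-hand side. In that article,
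$\langle\phi_r^2\rangle = -2\delta_m^{(1)}\big(1 + \lambda\delta_w^{(1)} + \ldots\big)$, and its
equation (33) reads
$\Sigma = \lambda^2\big(m^2\delta_Z^{(2)} - \delta_m^{(2)} + \delta_m^{(1)}\delta_\lambda^{(2)}\big)$.
The $\lambda^2$-terms of~\eqref{eq:shell} therefore give $\delta_w^{(1)} = 0$. This is the value
obtained there from the vacuum bubbles, and no tension remains.

\subsubsection{Mass dependence of the vacuum energy}

Although the vacuum is not Gaussian, its deviation from a Gaussian state can be bounded, in the
spirit of the skeleton inequalities~\cite{BFS}. We regard $G_V$ as a matrix, with powers $G_V^2$
and $G_V^3$, and define
\beqa\label{eq:gamma}
\Gamma(x,y) &\equiv& -\partial_r G_V(x,y) \;=\;
\frac{1}{2}\sum_z\langle\phi_x\phi_y;\phi_z^2\rangle
\;=\; (G_V^2)(x,y) + \frac{1}{2}\sum_z u_4(x,y,z,z)\,.
\eeqa
We now sum~\eqref{eq:ag} over $z$, using (a) and $\sum_z G_V(w,z)^2 \leq B$. This shows that the
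last term in~\eqref{eq:gamma} lies between $-\frac{1}{2}\lambda_0B\,\Gamma(x,y)$ and zero.
Therefore, entry by entry,
\beqa\label{eq:gamma-bound}
\frac{G_V^2}{1+\frac{1}{2}\lambda_0B} &\leq& \Gamma \;\leq\; G_V^2\,.
\eeqa

Next, we have $F_V''' = \frac{1}{8}\sum_{x,y,z}\langle\phi_x^2;\phi_y^2;\phi_z^2\rangle$. This
cumulant is a sum over those partitions of the six fields into even groups which link all three
points. There are eight triangles of propagators, twelve products of one propagator with $u_4$,
and one $u_6$. With the help of~\eqref{eq:gamma}, we obtain the identity
\beqa\nonumber\label{eq:third}
F_V''' &=& \Tr G_V^3 + \frac{3}{2}\sum_{x,y,z}G_V(x,y)\,u_4(x,y,z,z)
+ \frac{1}{8}\sum_{x,y,z}u_6(x,x,y,y,z,z)
\\
&=& 3\,\Tr(G_V\Gamma) - 2\,\Tr G_V^3 + \frac{1}{8}\sum_{x,y,z}u_6(x,x,y,y,z,z)\,.
\eeqa
The last sum is non-negative by (b). It follows from~\eqref{eq:gamma-bound} that
$F_V''' \geq \kappa(\lambda_0B)\,\Tr G_V^3$, where
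\beqa
\kappa(g) &\equiv& \frac{3}{1+\frac{1}{2}g} - 2 \;=\; \frac{1-g}{1+\frac{1}{2}g}\,.
\eeqa
For an upper bound, we differentiate
$F_V'' = -\frac{1}{2}\Tr G_V^2 - \frac{1}{4}\sum_{x,y}u_4(x,x,y,y)$. Since
$\partial_r u_4 \geq 0$, we find $F_V''' \leq \Tr(G_V\Gamma) \leq \Tr G_V^3$.

It remains to let $V \uparrow \mathbb{Z}^4$. On the one hand, $(G_V^3)(x,x) \leq T$. On the
other hand, if $x$ is further than $R$ from the boundary, $(G_V^3)(x,x)$ is at least its value
at the centre of the cube $[-R,R]^4$, and that value increases to $T$ as $R \to \infty$. Thus,
$\Tr G_V^3/|V| \to T$. The functions $F_V/|V|$ are concave, so they converge locally uniformly,
and their derivatives converge as distributions. By dominated convergence, $\rho'''$ is a
locally bounded function, and we arrive at the main inequality of this section:
\beqa\label{eq:main}
\frac{1-\lambda_0B}{1+\frac{1}{2}\lambda_0B}\;T &\leq& \rho_\ren'''(r) \;\leq\; T\,.
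\eeqa
It holds for every $\lambda_0 > 0$ and almost every $r > r_c$. As $\lambda_0 \to 0$, both sides
reduce to the lattice version of~\eqref{eq:free}.

\subsubsection{Physical mass}

To use~\eqref{eq:main}, we need to bound $T$, $B$ and differences of $r$ in terms of the
physical mass. Our tools are the spectral representation and the infrared bound~\cite{FSS},
\beqa\label{eq:ir}
\widetilde{G}(p) &\leq& \frac{1}{\hat{p}^2}\,, \qquad
\hat{p}^2 \;\equiv\; \sum_{\mu=1}^4\hat{p}_\mu^2\,, \qquad
\hat{p}_\mu \;\equiv\; 2\sin\frac{p_\mu}{2}\,,
\eeqa
both of which are reviewed in~\cite{ADC}.

The spectral representation arises as follows. Let
$h_\mathbf{q}(n) \equiv \sum_\mathbf{x}e^{i\mathbf{q}\mathbf{x}}G(n,\mathbf{x})$, where
$\mathbf{x} \in \mathbb{Z}^3$. Reflection positivity, in planes through sites and between them,
makes the matrices $h_\mathbf{q}(i+j)$ and $h_\mathbf{q}(i+j+1)$ positive semi-definite. Hence,
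$h_\mathbf{q}(n) = \int t^{|n|}d\nu_\mathbf{q}(t)$ for a positive measure on $t \geq 0$. Let
$e^{-E}$ be the largest point in the support of $\nu_\mathbf{0}$, so that $E$ is the lowest
energy which $\phi$ excites from the vacuum. We call
\beqa
m &\equiv& 2\sinh(E/2) \;=\; E + \text{O}\big(E^3\big)
\eeqa
the physical mass. It is a continuous non-decreasing function of $r$, which tends to zero at
$r_c$~\cite{FFS}. For a free field, $m^2 = r$. We assume from now on that $m \leq 1$.

Since $|h_\mathbf{q}(n)| \leq h_\mathbf{0}(n)$, every $\nu_\mathbf{q}$ is supported in
$[0,e^{-E}]$. On this interval, $t/(1-t)^2 \leq 1/m^2$. Summing over $n$, we get
\beqa\label{eq:spectral}
\widetilde{G}(p_1,\mathbf{q}) &=&
{\int}\frac{(1-t^2)\,d\nu_\mathbf{q}(t)}{(1-t)^2 + t\,\hat{p}_1^2}
\;\geq\; \frac{\widetilde{G}(0,\mathbf{q})}{1+\hat{p}_1^2/m^2}\,.
\eeqa
Applying this to each direction in turn gives
$\widetilde{G}(p) \geq \chi\prod_\mu(1+\hat{p}_\mu^2/m^2)^{-1}$. We also have
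$\int_{-\pi}^{\pi}\frac{dk}{2\pi}(\hat{k}^2+s)^{-1} = (s^2+4s)^{-1/2}$, and two derivatives with
respect to $s$ yield
\beqa
\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{1}{(1+\hat{k}^2/m^2)^3} &=&
m\,\frac{m^4+4m^2+6}{(m^2+4)^{5/2}} \;\geq\; \frac{3m}{16}\,.
\eeqa
The last step holds because the derivative of the fraction with respect to $m^2$ has the sign of
$1+2m^2-\frac{1}{2}m^4 > 0$. Our first estimate is therefore
\beqa\label{eq:T}
T &\geq& (3/16)^4\,\chi^3m^4\,.
\eeqa

We turn to $B$. Comparing~\eqref{eq:ir} with~\eqref{eq:spectral} at $p = (\pi,\mathbf{0})$, we
find $\chi \leq 1/m^2 + 1/4$. Consequently,
\beqa\label{eq:G-upper}
0 \;\leq\; \widetilde{G}(p) &\leq& \min\big(\bar{\chi},\,1/\hat{p}^2\big)\,, \qquad
\bar{\chi} \;\equiv\; \frac{5}{4m^2}\,.
\eeqa
The region $|p| > \pi$ occupies the fraction $1-\pi^2/32$ of the Brillouin zone, and there
$\hat{p}^2 \geq 4p^2/\pi^2 > 4$. For $k \equiv |p| \leq \pi$, we have
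$\hat{p}^2 \geq \hat{k}^2$, because $\sin x/x$ decreases on $[0,\pi/2]$. The function
$(k/\hat{k})^4$ is a power series in $k^2$ with non-negative coefficients, so it is at most
$1 + (\pi^4/16-1)k^2/\pi^2$. We thus obtain our second estimate,
\beqa\nonumber\label{eq:B}
16\pi^2B &\leq& 2\int_0^\pi dk\,k^3\min\big(\bar{\chi}^2,k^{-4}\big)
+ \Big(\frac{\pi^4}{16}-1\Big) + \pi^2\Big(1-\frac{\pi^2}{32}\Big)
\\
&=& \ln\big(\pi^2\bar{\chi}\big) - \frac{1}{2} + \pi^2 + \frac{\pi^4}{32}
\;<\; \ln\frac{1}{m^2} + 15\,.
\eeqa

Finally, let $r_c < r_- < r_+$, with masses $m_- < m_+$. We use the subscripts $\pm$ for all
quantities evaluated at these points and adapt an argument of Glimm and Jaffe~\cite{GJ}. Choose
$\mu$ between $E_-$ and $E_+$, and let
\beqa
n_V(r) &\equiv& \max_x\sum_y G_V(x,y)\,e^{\mu(y_1-x_1)}\,.
\eeqa
This is a submultiplicative norm of $G_V$. The upper bound in~\eqref{eq:gamma-bound} then gives
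$-n_V' \leq n_V^2$ almost everywhere, whence $r_+ - r_- \geq 1/n_V(r_+) - 1/n_V(r_-)$. As $V$
grows, $n_V(r_-)$ diverges, since $\mu > E_-$. The integral in~\eqref{eq:spectral}, evaluated
at $p_1 = i\mu$ and $\mathbf{q} = \mathbf{0}$, shows that
$n_V(r_+) \leq \chi_+/\big(1-4\sinh^2(\mu/2)/m_+^2\big)$. Letting $\mu \downarrow E_-$, we get
our third estimate,
\beqa\label{eq:width}
\chi_+\,(r_+-r_-) &\geq& 1 - m_-^2/m_+^2\,.
\eeqa

\subsubsection{Lower bound on the zero-point energy}

Suppose that $m_- < m_+ \leq 1$ and that
\beqa\label{eq:cond}
g &\equiv& \frac{\lambda_0}{16\pi^2}\Big(\ln\frac{1}{m_-^2}+15\Big) \;<\; 1\,.
\eeqa
The functions $B(r)$, $T(r)$ and $\kappa(g)$ are non-increasing. It follows
from~\eqref{eq:main}, \eqref{eq:T} and~\eqref{eq:B} that, almost everywhere in the window
$W \equiv [r_-,r_+]$,
\beqa\label{eq:A}
\rho_\ren'''(r) &\geq& A \;\equiv\; (3/16)^4\,\kappa(g)\,\chi_+^3m_+^4 \;>\; 0\,.
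\eeqa
A third divided difference is an average of one sixth of the third derivative. Any four distinct
points of $W$ therefore satisfy
\beqa\label{eq:dd}
\sum_{i=1}^4\frac{\rho_\ren(r_i)}{\prod_{j\neq i}(r_i-r_j)} &\geq& \frac{A}{6}\,.
\eeqa
In particular, $\rho_\ren$ has at most three zeros in $W$.

We now apply a standard sublevel-set argument~\cite{Rogers}. Let $W_\eta$ be the closed subset
of $W$ on which $|\rho_\ren| \leq \eta$, and suppose that its length $\ell \equiv |W_\eta|$ is
positive. The map $r \mapsto |W_\eta\cap[r_-,r]|$ sends $W_\eta$ onto $[0,\ell]$ and does not
increase distances. Choose points $r_i \in W_\eta$ with images $0$, $\ell/4$, $3\ell/4$ and
$\ell$. Then~\eqref{eq:dd} gives
\beqa
\frac{A}{6} &\leq& \frac{\eta}{\ell^3}\Big(\frac{16}{3}+\frac{32}{3}+\frac{32}{3}+\frac{16}{3}\Big)
\;=\; \frac{32\eta}{\ell^3}\,.
\eeqa
Hence, $(\ell/|W|)^3 \leq 192\,\eta/(A|W|^3)$. When we insert~\eqref{eq:width}
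and~\eqref{eq:A}, the factor $\chi_+^3$ cancels, so no knowledge of the field-strength
renormalisation is needed:
\beqa\label{eq:rho-star}
\frac{A|W|^3}{192} &\geq& \rho_* \;\equiv\;
\frac{27}{2^{22}}\;\frac{1-g}{1+\frac{1}{2}g}\;\frac{\big(m_+^2-m_-^2\big)^3}{m_+^2}\,.
\eeqa

This proves our result. \emph{If $m_- < m_+ \leq 1$ and~\eqref{eq:cond} holds, then, for every
choice of the counter-terms in~\eqref{eq:ren}, the renormalised zero-point energy has at most
three zeros in $W$, and}
\bsubeqs\label{eq:result}
\beqa\label{eq:tuning}
|W_\eta|/|W| &\leq& (\eta/\rho_*)^{1/3} \quad \text{for all} \quad \eta \geq 0\,,
\\[1mm]\label{eq:max}
\max_{r\in W}|\rho_\ren(r)| &\geq& \rho_*\,.
\eeqa
\esubeqs
The second inequality follows from the first by taking $\eta$ equal to the maximum.

\subsection{Discussion}

As an example, take the inverse lattice spacing to be the Planck mass,
$1.22\times10^{19}\,\text{GeV}$, with $m_- = 62.5\,\text{GeV}$ and $m_+ = 125\,\text{GeV}$. Then
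$g < 0.6\,\lambda_0$, and~\eqref{eq:cond} holds for all $\lambda_0 \leq 1.6$. For
$\lambda_0 = 1$, we find
\beqa
\rho_* &>& 200\,\text{GeV}^4\,.
\eeqa
The dark-energy density is below $\eta = 3\times10^{-47}\,\text{GeV}^4$. According
to~\eqref{eq:tuning}, the zero-point energy can be this small on a fraction of the window less
than $10^{-16}$, however the three counter-terms are chosen.

It was proposed in~\cite{Emelyanov} to cancel all vacuum bubbles by a constant in the
Lagrangian. At one mass this is possible, although the field equation does not require it.
Across a range of masses, \eqref{eq:max} shows that no counter-term of the form~\eqref{eq:ren}
can do so. One would have to tune a whole function of $r$, whose third derivative reproduces the
infrared quantity bounded in~\eqref{eq:main}.

The lower bound in~\eqref{eq:main} is exact to first order in $\lambda_0$,
because~\eqref{eq:ag} is an equality at that order and $u_6 = \text{O}(\lambda_0^2)$. For a
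light free field, the right-hand side of~\eqref{eq:T} is $39\%$ of the exact
value~\eqref{eq:free}. For comparison with the range $g < 1$, the leading-logarithm running
coupling is $\lambda_0/(1+\frac{3}{2}\lambda_0B)$, and its expansion in $\lambda_0$ converges
only for $\lambda_0B < 2/3$.

Inequality~\eqref{eq:main} also limits the zero-point energy from above, with no restriction on
the coupling. Using~\eqref{eq:G-upper} with $\hat{p}^2 \geq 4p^2/\pi^2$ and extending the
integral to $\mathbb{R}^4$, we get $T \leq 3\pi^2\bar{\chi}/512$. Since $\kappa > -2$, this gives
$|\rho_\ren'''| \leq 2T < 0.15/m^2$, uniformly in the cut-off.

Our lower bound gives no information for $g \geq 1$. At fixed $\lambda_0$, this excludes masses
exponentially small in $1/\lambda_0$, and with them the limit of infinite cut-off. For
sufficiently weak coupling, that limit is covered by~\cite{BBS}, where it is proved that
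$\rho''(r) \sim -D\,|\ln(r-r_c)|^{1/3}$ as $r \downarrow r_c$, with $D > 0$. Integrating twice,
one finds $|\rho_\ren|/(r-r_c)^2 \to \infty$ for any counter-terms. We have not obtained a lower
bound for light fields at strong coupling.

\section{Conclusion}

The field equation of $\lambda\phi^4$-theory places no condition on the zero-point energy. The
two-loop tension disappears once the connected four-point function is kept. In the
range~\eqref{eq:cond}, the self-interaction also cannot remove the zero-point energy
dynamically: an amount of order $m^4$ survives every renormalisation of the
form~\eqref{eq:ren}. In semi-classical gravity, the vacuum of this theory is therefore a source
of curvature, except for at most three tuned values of the mass.

The same applies to the condensate $\langle\phi^2\rangle_\ren = 2\rho_\ren'$, which is the
zeroth moment of the vacuum Wigner function. Its vanishing was used in~\cite{Emelyanov} to argue
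that the gravitational constant is not shifted. By~\eqref{eq:A}, the condensate is a strictly
convex function of $r$ in $W$, so it vanishes there at most twice.

Our proof rests on inequalities for a single real field in the symmetric phase. It does not
extend as it stands to fermions, which contribute with the opposite sign, or to gauge fields.
Whether a bound like~\eqref{eq:result} holds in the Standard Model remains open.

\begin{thebibliography}{99}

\bibitem{Zeldovich}
Ya.\,B. Zeldovich, Sov. Phys. Usp. {\bf 11} (1968) 381.

\bibitem{Weinberg}
S. Weinberg, Rev. Mod. Phys. {\bf 61} (1989) 1.

\bibitem{Martin}
J. Martin, C.\,R. Phys. {\bf 13} (2012) 566.

\bibitem{Emelyanov}
V.\,A. Emelyanov, \emph{The Minkowski quantum vacuum does not gravitate}, arXiv:1907.07938.

\bibitem{Brown}
L.\,S. Brown, Ann. Phys. {\bf 126} (1980) 135.

\bibitem{Kastening}
B. Kastening, Phys. Rev. D {\bf 54} (1996) 3965; Phys. Rev. D {\bf 57} (1998) 3567.

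\bibitem{HW05}
S. Hollands, R.\,M. Wald, Rev. Math. Phys. {\bf 17} (2005) 227.

\bibitem{ADC}
M. Aizenman, H. Duminil-Copin, Ann. Math. {\bf 194} (2021) 163.

\bibitem{Sokal}
A.\,D. Sokal, Phys. Lett. A {\bf 71} (1979) 451; J. Stat. Phys. {\bf 25} (1981) 51.

\bibitem{BBS}
R. Bauerschmidt, D.\,C. Brydges, G. Slade, J. Stat. Phys. {\bf 157} (2014) 692.

\bibitem{HW01}
S. Hollands, R.\,M. Wald, Commun. Math. Phys. {\bf 223} (2001) 289.

\bibitem{CW}
S. Coleman, E. Weinberg, Phys. Rev. D {\bf 7} (1973) 1888.

\bibitem{HW08}
S. Hollands, R.\,M. Wald, Gen. Rel. Grav. {\bf 40} (2008) 2051.

\bibitem{LP}
J.\,L. Lebowitz, E. Presutti, Commun. Math. Phys. {\bf 50} (1976) 195.

\bibitem{FFS}
R. Fern\'{a}ndez, J. Fr\"{o}hlich, A.\,D. Sokal,
\emph{Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory}
(Springer, 1992).

\bibitem{Lebowitz}
J.\,L. Lebowitz, Commun. Math. Phys. {\bf 35} (1974) 87.

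\bibitem{u6}
J.\,K. Percus, Commun. Math. Phys. {\bf 40} (1975) 283;
G.\,S. Sylvester, Commun. Math. Phys. {\bf 42} (1975) 209;
S.\,B. Shlosman, Commun. Math. Phys. {\bf 102} (1986) 679.

\bibitem{CJN}
F. Camia, J. Jiang, C.\,M. Newman, Commun. Math. Phys. {\bf 401} (2023) 2459, Theorem~1;
corrected proof in the erratum, arXiv:2611.09151.

\bibitem{AG}
M. Aizenman, R. Graham, Nucl. Phys. B {\bf 225} (1983) 261.

\bibitem{SG}
B. Simon, R.\,B. Griffiths, Commun. Math. Phys. {\bf 33} (1973) 145.

\bibitem{BFS}
D.\,C. Brydges, J. Fr\"{o}hlich, A.\,D. Sokal, Commun. Math. Phys. {\bf 91} (1983) 117.

\bibitem{FSS}
J. Fr\"{o}hlich, B. Simon, T. Spencer, Commun. Math. Phys. {\bf 50} (1976) 79.

\bibitem{GJ}
J. Glimm, A. Jaffe, Phys. Rev. D {\bf 10} (1974) 536.

\bibitem{Rogers}
K.\,M. Rogers, Proc. Amer. Math. Soc. {\bf 133} (2005) 3543.

\end{thebibliography}
\end{document}
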